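\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage[hmargin=2.5cm,vmargin=3.4cm]{geometry}

\newcommand{\CR}{\textsc{Cops and Robber}\xspace}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cn}{\mathsf{c}}
\newcommand{\GS}{g\text{-}\textsf{GENUS STRING}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{On the Cop Number of String Graphs on Surfaces:\\ The Square-Root Law Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game of \CR, a team of cops chases a robber along the edges of a graph, and the \emph{cop number} is the size of a smallest winning team. String graphs on a surface of genus $g$ have cop number at most $10g+13$, by work of Gaven\v{c}iak et al.\ and of Das and Gahlawat. The best known lower bound, $g^{1/2-o(1)}$, comes from graphs embedded without crossings, for which Mohar conjectured that $1/2$ is the right exponent. We prove that this square-root law is false for string graphs: there are string graphs of diameter at most five on the surface of genus $g$ with cop number $\Omega(g^{2/3})$. Our graphs can be partitioned into cliques so that the quotient embeds in the surface. Among graphs with such a partition and diameter $g^{o(1)}$, we show that the largest cop number is $g^{2/3+o(1)}$. Finally, we answer a question of Das and Gahlawat by proving that guarding the closed neighbourhood of an isometric cycle takes exactly ten cops in the worst case.
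\end{abstract}

\section{Introduction}
\CR is played on a finite connected simple graph $G$. First the cops choose their starting vertices, and then the robber, denoted by $\R$, chooses one. From then on the two sides alternate, the cops going first. In a move, each piece of the moving side stays put or crosses one edge. Both sides see everything. The cops win if one of them ever shares a vertex with $\R$. The \emph{cop number} $\cn(G)$ is the least number of cops that can force a win, and $\cn(\mathcal F)$ is its maximum over the connected graphs of a class $\mathcal F$. The game goes back to Quilliot~\cite{qui} and to Nowakowski and Winkler~\cite{nw}; see~\cite{book} for background.

Aigner and Fromme~\cite{aigner} showed that three cops win on every planar graph. For graphs of genus $g$, bounds linear in $g$ were given by Quilliot~\cite{quitor}, Schroeder~\cite{schroeder} and Bowler et al.~\cite{bowler}. Mohar~\cite{mohar} deduced from a result on random graphs~\cite{bkl} that $g^{1/2-o(1)}$ cops may be needed, and conjectured that $g^{1/2+o(1)}$ always suffice.

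A \emph{string graph} on a surface is the intersection graph of a family of curves in that surface. We write $\GS$ for the class of string graphs on the orientable surface of genus $g$. It contains every graph of genus $g$. Gaven\v{c}iak et al.~\cite{gavenciak} proved that
\[
\tfrac12\, g^{1/3}\le \cn(\GS)\le 10g+15 .
\]
Das and Gahlawat~\cite{dg} lowered the upper bound to $13$ in the plane and to $10g+13$ in general, and asked how much further it can be reduced. Mohar's examples raise the lower bound to $g^{1/2-o(1)}$.

Both upper bounds are proved by taking a strategy for embedded graphs and replacing each cop by a team of at most five. In the plane, passing from embedded graphs to string graphs does change the cop number by only a constant factor. This suggests that the same should happen on every surface, and that string graphs should obey Mohar's square-root law. We show that they do not obey it.

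\subsection{Preliminaries}
For a subgraph $C$ of $G$, the set $N[C]$ consists of the vertices of $C$ and their neighbours. The subgraph is \emph{isometric} if its distances agree with those of $G$. Some cops \emph{guard} a set of vertices if, after finitely many preparatory moves, $\R$ is captured by the next cop move whenever it enters that set. Genus means orientable genus, and we refer to~\cite{mt} for graphs on surfaces. As in~\cite{gavenciak,dg}, a \emph{string} is a continuous image of $[0,1]$. Requiring simple curves gives the same graphs.

Suppose that $V(G)$ is partitioned into cliques, which we call \emph{zones}. The \emph{quotient} $Q$ has the zones as vertices, two zones being adjacent if some edge of $G$ joins them. We say that $G$ has \emph{clique genus at most $g$} if some such quotient has genus at most $g$. The edges between two adjacent zones may be arbitrary. Graphs of clique genus at most $g$ belong to $\GS$ (Lemma~\ref{L:rep}). In the plane they are the typical string graphs: Pach, Reed and Yuditsky~\cite{pry} proved that almost every string graph can be partitioned into five cliques, two of which are non-adjacent, and such a quotient is planar.

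We use the following two results about the game.

\begin{proposition}[\cite{gavenciak}]\label{P:five}
If $P$ is an isometric path in a graph, then five cops can guard $N[P]$.
\end{proposition}

\begin{proposition}[\cite{dg}]\label{P:13}
Every connected string graph in the plane has cop number at most $13$.
\end{proposition}

\subsection{Our Results and Techniques Used}
Our main result, proved in Section~\ref{S:lower}, raises the exponent of the lower bound from $1/2$ to $2/3$.

\begin{restatable}{theorem}{ThmLower}\label{T:lower}
For every integer $q\ge2$, there is a graph $G_q$ of diameter at most $5$ and clique genus at most $3q^3/2$ with $\cn(G_q)>q^2/4$. Consequently, $\cn(\GS)\ge g^{2/3}/6$ for all sufficiently large $g$.
\end{restatable}

The zones of $G_q$ are arranged like the two-letter words of a de Bruijn graph over $q$ letters, and $\R$ appends one letter in each move. Adjacent zones are joined so sparsely that the cops can close a zone only by getting there first. Sparsely joined cliques were used to this effect by Clow and Zaguia~\cite{cz}, who found graphs covered by $k$ cliques with cop number $k$. Their quotient is complete, so it yields only the exponent $1/2$. Our new ingredient is an asymmetry inside the zones. Every vertex has neighbours in $q$ zones ahead of it, but in only one zone behind it. A cop that comes towards $\R$ must therefore spend an extra move to choose its direction. As a result, each cop is committed to one letter before $\R$ picks its own, and closing all the exits for that letter takes $q$ cops. Robber strategies that count cops several steps ahead appear in the work of Frankl~\cite{frankl}, and in the $\Omega(n^{2/3})$ bound of Mehrabian~\cite{mehrabian} for a robber of speed two.

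A \emph{region intersection graph} over a graph $H$ is the intersection graph of a family of connected subgraphs of $H$~\cite{lee}. The same construction gives the following.

\begin{restatable}{corollary}{CorMinor}\label{C:minor}
String graphs on the non-orientable surface with $g$ crosscaps can have cop number $\Omega(g^{2/3})$. Region intersection graphs over $K_t$-minor-free graphs can have cop number $\Omega(t^{4/3})$.
\end{restatable}

In Section~\ref{S:upper}, we show that $2/3$ is the correct exponent for clique genus when the diameter is small.

\begin{restatable}{theorem}{ThmUpper}\label{T:upper}
Let $g\ge2$ and $D\ge1$ be integers, and let $G$ have diameter at most $D$. If $G$ has clique genus at most $g$, then $\cn(G)=O(g^{2/3}D^8\log^4 g)$. If $G$ has genus at most $g$, then $\cn(G)=O(g^{1/2}D^8\log^4 g)$.
\end{restatable}

The proof builds on the strategy with which Erde~\cite{erde} recently proved the weak Meyniel conjecture (he reports independent work of Geneson by similar methods). There, a cop walks backwards along a random prediction of the route of $\R$, and its chance of success is estimated by entropy. We first reduce the surface to few states. We then run this strategy at half speed, since a cop needs two moves to pass between zones, and we average over three starting phases. The second assertion is Erde's strategy at full speed after the same reduction. We include it because it separates string graphs from embedded graphs of bounded diameter without assuming Mohar's conjecture. Theorems~\ref{T:lower} and~\ref{T:upper} together give the following.

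\begin{corollary}
If $5\le D\le g^{o(1)}$, then the largest cop number of a graph with clique genus at most $g$ and diameter at most $D$ is $g^{2/3+o(1)}$.
\end{corollary}

Das and Gahlawat~\cite{dg} asked how many cops are needed to guard the closed neighbourhood of an isometric cycle, since an answer below ten would improve their bound $10g+13$. We settle this in Section~\ref{S:cycle}.

\begin{restatable}{theorem}{ThmCycle}\label{T:cycle}
Ten cops can guard $N[C]$ for every isometric cycle $C$ of every connected graph. Nine cops do not always suffice.
\end{restatable}

\section{From Cliques to Strings}\label{S:rep}
The planar case of the next lemma underlies the count of string graphs by Pach and T\'oth~\cite{pt}; see also~\cite{pry}. We give the short proof for an arbitrary surface.

\begin{lemma}\label{L:rep}
Let $G$ have a partition into cliques with quotient $Q$. Then $G$ is a region intersection graph over a graph $Q'$ obtained from $Q$ by replacing each edge with internally disjoint paths of length two. In particular, $G$ is a string graph on every surface in which $Q$ embeds.
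\end{lemma}
\begin{proof}
Start with the zones as isolated vertices. For each edge $xy$ of $G$ whose ends lie in different zones, add a vertex $m_{xy}$ adjacent to these two zones. This defines $Q'$. For a vertex $x$ in a zone $Z$, let $S_x$ be the star with centre $Z$ and leaves $m_{xy}$. If $x$ and $y$ lie in one zone, then $S_x$ and $S_y$ share their centre. Otherwise they meet exactly when $xy\in E(G)$. So the stars represent $G$.

Given an embedding of $Q$, draw the paths that replace an edge side by side in a thin strip around that edge. This embeds $Q'$, and each embedded star is a continuous image of $[0,1]$.
\end{proof}

\section{Cops and Robber on String Graphs of Large Genus}\label{S:lower}
\subsection{The Construction}
Fix $q\ge2$ and a prime $p>2q^3$. The vertices of $G_q$ are the tuples
\[
(i,a,b,u,v)\qquad\text{with } i\in\mathbb Z_3,\quad a,b\in\mathbb Z_q,\quad u\in\{1,\dots,q^3\},\quad v\in\mathbb Z_p .
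\]
We call $i$ the \emph{layer} of this vertex, and $u \bmod q$ its \emph{tag}. The vertices with the same $i,a,b$ form the zone $Z(i,a,b)$, which we make into a clique. In addition, we join
\[
x=(i,a,b,u,v)\quad\text{to}\quad y=(i+1,b,c,u',v')\qquad\text{whenever}\qquad u'\equiv a \pmod q\quad\text{and}\quad v'\equiv v+uu'\pmod p .
\]
In this case $x$ is a \emph{parent} of $y$, and $y$ is a \emph{child} of $x$. There are no other edges. The first observation is immediate from the definition.

\begin{observation}\label{O:basic}
A vertex of $Z(i,a,b)$ has exactly $q^2$ children in $Z(i+1,b,c)$ for each $c\in\mathbb Z_q$, and no other children. If its tag is $e$, then all its parents lie in the single zone $Z(i-1,e,a)$.
\end{observation}

\begin{observation}\label{O:genus}
The graph $G_q$ has diameter at most $5$ and clique genus at most $3q^3/2$.
\end{observation}
\begin{proof}
From any vertex of layer $i$, we can reach any prescribed zone of layer $i+k$ by moving to a child $k$ times, for each $k\in\{2,3,4\}$. One further step reaches any vertex of that zone. The quotient is connected, with $3q^2$ vertices and $3q^3$ edges. By Euler's formula, any cellular embedding of it in an orientable surface has genus at most $(3q^3-3q^2+1)/2$.
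\end{proof}

Next, we show that a cop outside a zone does little to stop $\R$ from entering it.

\begin{lemma}\label{L:one}
Let $x\in Z(i,a,b)$, let $c\in\mathbb Z_q$, and let $w\ne x$ be a vertex outside $Z(i+1,b,c)$. Then $w$ is adjacent to at most one child of $x$ in $Z(i+1,b,c)$.
\end{lemma}
\begin{proof}
Let $(u,v)$ and $(u_w,v_w)$ be the last two coordinates of $x$ and $w$. A child $y$ of $x$ in $Z(i+1,b,c)$ has last two coordinates $(u',v+uu')$, so it is determined by $u'$ modulo $p$. If $w$ lies in layer $i+1$, then it is adjacent to no such $y$.

Suppose that $w$ lies in layer $i$ and is adjacent to $y$. Then $w$ is a parent of $y$, and hence lies in the zone of $x$ by Observation~\ref{O:basic}. Therefore $(u_w,v_w)\neq(u,v)$, and the congruence $v_w+u_wu'\equiv v+uu' \pmod p$ has at most one solution $u'$.

Suppose that $w$ lies in layer $i+2$ and is adjacent to $y$. Then $w$ is a child of $y$, so $v_w\equiv v+(u+u_w)u'\pmod p$. As $0<u+u_w<p$, there is again at most one solution.
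\end{proof}

\subsection{Strategy for the Robber}
For $i\in\mathbb Z_3$ and $b\in\mathbb Z_q$, define the \emph{row} $\operatorname{Row}(i,b)=\bigcup_{c}Z(i,b,c)$. Thus the children of a vertex of $Z(i,a,b)$ lie in $\operatorname{Row}(i+1,b)$. Consider a position in which $\R$ is about to move from a vertex $x\in Z(i,a,b)$. We call it \emph{safe} if no cop is on $x$ and at most $q/2$ cops are in $\operatorname{Row}(i+1,b)$.

\begin{lemma}\label{L:safe}
Suppose that there are $k\le q^2/4$ cops and that the position is safe. Then $\R$ can move so that the position is safe after every reply of the cops.
\end{lemma}
\begin{proof}
Let $\R$ be on $x\in Z(i,a,b)$. Give each cop one label from $\mathbb Z_q$, as follows.
\begin{enumerate}
\item A cop in a zone $Z(i+1,a',c)$ gets the label $c$.
\item A cop in a zone $Z(i+2,c,b')$ gets the label $c$.
\item A cop in layer $i$ gets the tag of its vertex as its label.
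\end{enumerate}
A cop can be in $\operatorname{Row}(i+2,c)$ after its next move only if its label is $c$. Indeed, a cop of the first kind reaches layer $i+2$ only by moving to a child. A cop of the second kind remains in that layer only by remaining in its zone. A cop of the third kind reaches layer $i+2=i-1$ only by moving to a parent. In the first and third cases, Observation~\ref{O:basic} identifies the row.

Since the position is safe, there are at least $q/2$ letters $c$ for which $Z(i+1,b,c)$ contains no cop. Among them, choose one that is the label of at most $k/(q/2)\le q/2$ cops. The vertex $x$ has $q^2$ children in $Z(i+1,b,c)$. By Lemma~\ref{L:one}, at most $k<q^2$ of them are adjacent to a cop. So $\R$ can move to a child $y$ in this zone that is neither occupied by nor adjacent to a cop. After the reply, no cop is on $y$ and at most $q/2$ cops are in $\operatorname{Row}(i+2,c)$. Hence the new position is safe.
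\end{proof}

We can now prove our main result.

\ThmLower*
\begin{proof}
Observation~\ref{O:genus} gives the diameter and the clique genus. Let $k\le q^2/4$ cops be placed on $G_q$. Some $\operatorname{Row}(1,b)$ contains at most $k/q\le q/2$ of them, and the zone $Z(0,0,b)$ has an unoccupied vertex $x$. If $\R$ were on $x$, the position would be safe. Let $\R$ start on the vertex to which Lemma~\ref{L:safe} would send it from $x$. By the same lemma, $\R$ keeps the position safe forever. Hence $\cn(G_q)>q^2/4$.

Given a large $g$, put $q=\lfloor(2g/3)^{1/3}\rfloor$. Then $G_q\in\GS$ by Lemma~\ref{L:rep}. The last assertion follows because $\frac14(2/3)^{2/3}>\frac16$.
\end{proof}

\CorMinor*
\begin{proof}
The quotient $Q$ of $G_q$ embeds in every non-orientable surface with at least $3q^3+1$ crosscaps, which gives the first assertion. Since $Q$ has $3q^3$ edges, it has no $K_t$ minor when $\binom t2>3q^3$. Duplicating and subdividing edges creates no $K_t$ minor for $t\ge4$. So the graph $Q'$ of Lemma~\ref{L:rep} is $K_t$-minor-free for a suitable $q=\Theta(t^{2/3})$.
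\end{proof}

\section{Cops and Robber on Graphs of Bounded Clique Genus}\label{S:upper}
In this section, we prove Theorem~\ref{T:upper}. Fix a partition of $G$ into zones whose quotient $Q$ has genus at most $g$. The diameter of $Q$ is at most $D$. By Lemma~\ref{L:rep} and Proposition~\ref{P:13}, we may assume that $Q$ is not planar. Put $\sigma=1$ if all zones are single vertices, and $\sigma=2$ otherwise. From any vertex of a zone, a cop can reach any adjacent zone in $\sigma$ moves. We show that
\begin{equation}\label{E:goal}
\cn(G)=O\big(g^{\sigma/(\sigma+1)}D^8\log^4g\big).
\end{equation}

\subsection{Reducing the Number of States}
The following lemma is a combination of standard tools.

\begin{lemma}\label{L:cut}
There are a set $X\subseteq V(Q)$ and a family $\mathcal B$ of $O(gD)$ subsets of $X$, each of size at most $6D+10$, with the following properties.
\begin{enumerate}
\item Every component of $Q-X$ is planar, and its neighbourhood lies in a member of $\mathcal B$.
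\item Every vertex and every edge of $Q[X]$ lies in a member of $\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an embedding of $Q$ of minimum genus, which is cellular, and a breadth-first search tree. By the tree-cotree decomposition~\cite{eppstein}, there are at most $2g$ edges which, together with the tree paths from their ends to the root, form a subgraph $F$ whose complement in the surface is a disc. Cut along $F$ to obtain a plane graph $Q^\circ$. Its outer cycle consists of the copies of the vertices of $F$, and has length at most $4g(2D+1)$. Every vertex is within distance $D$ of this cycle. Adding a vertex joined to the whole cycle gives a planar graph of radius at most $D+1$. A planar graph of radius $r$ has treewidth at most $3r+1$~\cite{rs}, so $Q^\circ$ has a rooted tree decomposition with bags of size at most $3D+5$.

Mark the root of the decomposition. For each vertex of the outer cycle, mark one node whose bag contains it. Then close the marked set under least common ancestors. There are $O(gD)$ marked nodes. Let $X^\circ$ be the union of their bags, and let $X$ be its image in $Q$. For each marked node, take the union of its bag with the bag of its nearest marked proper ancestor (if any), and put the image of this union into $\mathcal B$.

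The graph $Q-X$ is isomorphic to $Q^\circ-X^\circ$, and so is planar. Delete the marked nodes from the decomposition tree, and consider a remaining subtree. It is adjacent to one marked node above it and at most one below it. Every vertex of $X^\circ$ that occurs in a bag of this subtree also occurs in the bag of one of these two nodes. Each component of $Q^\circ-X^\circ$ occurs in only one such subtree, and each edge lies in some bag. Both properties follow.
\end{proof}

Let $z_t$ be the zone of $\R$ at time $t$, and let \emph{move $t$} be the cop move that follows. We reserve $6D+23$ cops for the following job. Whenever $\R$ starts in or enters a component $K$ of $Q-X$, up to $6D+10$ of them walk towards the zones adjacent to $K$, one cop for each zone. They arrive within $D$ moves. If $\R$ is still in $K$, then it can no longer leave without being captured. The zones of $K$ induce a connected string graph in the plane, so the other $13$ cops capture $\R$ by Proposition~\ref{P:13}. Therefore a robber that is never captured visits $X$ at times that are at most $D$ apart. We consider only such walks, and we start the clock at a visit, so that $z_0\in X$.

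\medskip
\noindent\textbf{States and Observations:}
We associate with each time $t$ a \emph{state} $W_t$ and an \emph{observation} $O_t$. If $z_t\in X$, put $W_t=O_t=z_t$. Otherwise, let $t^-<t<t^+$ be the times of the previous and the next visit to $X$, and put
\[
W_t=(z_{t^-},\,z_{t^+},\,t-t^-,\,t^+-t).
\]
In this case, $O_t$ is a member of $\mathcal B$ containing the neighbourhood of the component of $z_t$, fixed in advance for each component. The cops know $O_t$ at move $t$, although they may not know $W_t$. Given $O_t$, there are at most $M=(6D+10)^2D^2$ possible states $W_t$.

\medskip
\noindent\textbf{Transitions and Locations:}
A \emph{transition} is a pair $(W_t,W_{t+1})$ that arises from some walk. A state that is a quadruple determines both the state before it and the state after it. There are $O(gD^3)$ pairs of zones that lie in a common member of $\mathcal B$. Hence the number of transitions is at most some $E=\Theta(gD^5)$ with $E\ge3$. Put $\Lambda=\ln E$.

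Each state has a \emph{location} in $V(Q)$. A state in $X$ is its own location. For every triple $(x,x',\ell)$ for which it is possible, fix a walk of length $\ell$ from $x$ to $x'$ in $Q$, with pauses allowed. The location of $(x,x',i,j)$ is the zone reached after $i$ steps of the walk fixed for $(x,x',i+j)$. The two states of a transition then have equal or adjacent locations.

\subsection{Intercepting a Random Robber}
Put $J_0=D\lceil\Lambda\rceil$, $N=J_0^2\lceil\Lambda\rceil$ and $T=N+9J_0$. The \emph{record} of a walk is the sequence $(O_t,W_t)_{0\le t\le T}$, and $\Omega$ is the set of all records. We consider strategies for one cop in which move $t$ depends only on $O_{\le t}=(O_0,\dots,O_t)$. Such a strategy \emph{catches} a record if, for some $t$ with $W_t\in X$, the cop is in the zone $W_t$ after move $t-1$. Since zones are cliques, the cop then captures every robber with this record. The next lemma adapts the argument of Erde~\cite[Section~3]{erde}.

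\begin{lemma}\label{L:intercept}
For every probability distribution on $\Omega$, some deterministic strategy catches the random record with probability at least
\[
\rho=e^{-5}D^{-1}(E^{\sigma}M)^{-1/(\sigma+1)} .
\]
\end{lemma}
\begin{proof}
It is enough to find a randomized strategy. We write $\mathrm H$ for entropy with natural logarithms, and put $h(s,t)=\mathrm H(W_t\mid O_{\le s})$. Two consecutive states have joint entropy at most $\Lambda$, so $0\le h(s,t)\le\Lambda$.

\medskip
\noindent\textbf{The Strategy:}
There are three integer parameters: a time $\tau\in I=\{8J_0,\dots,8J_0+N-1\}$, a length $J$ with $D\le J\le J_0$, and a phase $a\in\{0,\dots,\sigma\}$. For $0\le j\le J$, put $s_j=\tau-\sigma(j+1)-a$.

At move $s_J-D$, the cop draws a state $Y_J$ from the conditional law of $W_{\tau+J}$ given $O_{\le s_J-D}$, and it uses $D$ moves to reach the location of $Y_J$. Then, for $j=J-1,\dots,0$, at move $s_j$ it draws $Y_j$ from the conditional law of $W_{\tau+j}$ given $O_{\le s_j}$ and given that $W_{\tau+j+1}$ takes the value $Y_{j+1}$. If this condition has probability zero, then the cop gives up, and $Y_j,\dots,Y_0$ take a dummy value. Otherwise $(Y_j,Y_{j+1})$ is a transition, and the cop uses the $\sigma$ moves starting with move $s_j$ to reach the location of $Y_j$. All of this is finished by move $\tau-1$.

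We make one modification. The cop picks $r\in\{0,\dots,D-1\}$ uniformly and independently, and it stops for good at the location of $Y_r$. It still makes the remaining draws. Suppose that $Y_0=W_\tau$, and that $\tau+r$ is the first time from $\tau$ onwards at which $\R$ is in $X$. A quadruple determines the next state, so $Y_r=W_{\tau+r}\in X$, and the record is caught. Hence the cop succeeds with probability at least $\Pr(Y_0=W_\tau)/D$.

\medskip
\noindent\textbf{The Probability of a Correct Guess:}
Let $\nu_j$ be the conditional law of $Y_j$ given the record. It depends only on $O_{\le s_j}$. Put $\varphi_j=\mathbb E[-\ln\nu_j(W_{\tau+j})]$, so that $\varphi_J=h(s_J-D,\tau+J)$.

Fix $j<J$ and condition on $O_{\le s_j}$. The Markov kernel used at move $s_j$ takes $\nu_{j+1}$ to $\nu_j$. It also takes the law of $W_{\tau+j+1}$ to the law of $W_{\tau+j}$. Applying a Markov kernel to two distributions cannot increase their relative entropy~\cite{ct}. Taking expectations, we get
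\[
\varphi_j-h(s_j,\tau+j)\le\varphi_{j+1}-h(s_j,\tau+j+1).
\]
Summing over $j$ shows that $\varphi_0\le L$, where
\begin{equation}\label{E:L}
L=h(s_J-D,\tau+J)-\sum_{j=0}^{J-1}\big(h(s_j,\tau+j+1)-h(s_j,\tau+j)\big).
\end{equation}
By Jensen's inequality, $\Pr(Y_0=W_\tau)\ge e^{-\varphi_0}\ge e^{-L}$.

\medskip
\noindent\textbf{Choosing the Parameters:}
For $0\le k\le8J_0$, let $\eta(k)$ be the average of $h(\tau-k,\tau)$ over $\tau\in I$. Let $\overline H$ be the average of $\mathrm H(W_\tau)$ over $\tau\in I$. The function $\eta$ is non-decreasing, and $0\le\eta\le\overline H\le\Lambda$.

Write $k=(\sigma+1)J+\sigma$. As $J$ runs through $D,2D,\dots,\lceil\Lambda\rceil D$, the intervals $[k,k+\sigma+D]$ lie in $[0,8J_0]$ and have disjoint interiors. So we can fix $J$ such that
\begin{equation}\label{E:flat}
\eta(k+\sigma+D)-\eta(k)\le1 .
\end{equation}

Now average \eqref{E:L} over $\tau\in I$. Shifting $I$ by $j$ changes the average of a sequence with values in $[0,\Lambda]$ by at most $j\Lambda/N$. So we may replace each of the $2J+1$ terms by a value of $\eta$, with a total error of at most $(2J+1)J\Lambda/N\le3$. Writing $k_{j,a}=\tau+j-s_j=(\sigma+1)j+\sigma+a$, the average $L_a$ for phase $a$ satisfies
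\[
L_a\le\eta(k+\sigma+D)-\sum_{j=0}^{J-1}\big(\eta(k_{j,a}+1)-\eta(k_{j,a})\big)+3 .
\]
As $j$ and $a$ vary, $k_{j,a}$ takes each of the values $\sigma,\dots,k-1$ exactly once. So the sums for the $\sigma+1$ phases add up to $\eta(k)-\eta(\sigma)$. Using \eqref{E:flat} and $\eta\le\overline H$, we obtain
\begin{equation}\label{E:sum}
\sum_{a=0}^{\sigma}L_a\le\sigma\overline H+\eta(\sigma)+1+3(\sigma+1).
\end{equation}
Finally, the chain rule gives
\[
h(\tau-\sigma,\tau)\le \mathrm H(W_{\tau-\sigma}\mid O_{\tau-\sigma})+\sum_{i=1}^{\sigma}\mathrm H(W_{\tau-i+1}\mid W_{\tau-i})
\le\ln M+\sum_{i=1}^{\sigma}\big(\Lambda-\mathrm H(W_{\tau-i})\big).
\]
Averaging over $\tau$ yields $\eta(\sigma)\le\ln M+\sigma(\Lambda-\overline H)+3$. When we substitute this into \eqref{E:sum}, the terms with $\overline H$ cancel. Hence some choice of $a$ and $\tau$ has
\[
L\le\frac{\sigma\Lambda+\ln M}{\sigma+1}+5 .
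\]
For this choice, the cop succeeds with probability at least $e^{-L}/D\ge\rho$.
\end{proof}

\ThmUpper*
\begin{proof}
Choose strategies one at a time, applying Lemma~\ref{L:intercept} to the uniform distribution on the records that have not yet been caught. After at most $1+\rho^{-1}\ln|\Omega|$ choices, every record is caught. Assign one cop to each chosen strategy, and add the $6D+23$ reserved cops. A robber that is never captured would have a record in $\Omega$, which is impossible.

We have $\ln|\Omega|=O(T\Lambda)=O(D^2\Lambda^4)$. Since $E=\Theta(gD^5)$, $M=O(D^4)$ and $\sigma\in\{1,2\}$, we also have $\rho^{-1}=O(g^{\sigma/(\sigma+1)}D^{17/3})$. As $\Lambda^4=O(D^{1/3}\log^4g)$, this proves \eqref{E:goal}. For the second assertion, take the partition into single vertices.
\end{proof}

\section{Guarding Isometric Cycles}\label{S:cycle}

\ThmCycle*
\begin{proof}
The vertices of an isometric cycle are covered by two isometric paths, so ten cops suffice by Proposition~\ref{P:five}.

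For the lower bound, let $A$ be a connected graph with girth at least five and minimum degree at least ten. Let $C$ be a cycle with vertices $c_i$, $i\in\mathbb Z_{64}$, and call $\{c_i,\dots,c_{i+4}\}$ the \emph{window} $i$. For each $z\in V(A)$ and each $i$, attach a new complete $10$-ary tree of depth $14$ with root $z$. Give each leaf $x$ of this tree five new children $y_0,\dots,y_4$, and join $y_j$ to $c_{i+j}$. Lastly, join each $y_j$ by one edge to its own new copy of $A$. We regard the vertices of this copy as descendants of $y_j$.

Every vertex of the original $A$ has distance $16$ from $C$. Consider a path of length at least two that has its ends on $C$ and is otherwise disjoint from $C$. If it meets the original $A$, then its length is at least $32$. If not, then its ends lie in one window and its length is at least four. Hence $C$ is isometric.

Against nine cops, $\R$ can stay in $A$ for as long as it likes, by the usual argument from~\cite{aigner}: each cop occupies or is adjacent to at most one neighbour of $\R$ in $A$. The same count, applied to an unoccupied vertex, provides a safe starting vertex. Likewise, $\R$ can survive forever in any of the copies of $A$. We show that, on any of its turns in the original $A$, the robber can set out for $N[C]$, enter it, and escape.

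If a cop is on $C$, then the vertices of $C$ that it can reach in $14$ moves form an arc with $29$ vertices. If it is not on $C$, then a path of length at most $14$ from it to $C$ avoids the original $A$, and so first meets $C$ in the window of its own tree. In this case, the reachable vertices lie in an arc with $5+2\cdot13=31$ vertices. Thus each cop can reach at most $35$ windows in $14$ moves. Since $9\cdot35<5\cdot64$, some window $i$ can be reached by at most four cops.

Let $\R$ descend the tree that belongs to its current vertex and to the window $i$. In each of its first $14$ moves, it picks one of the ten children such that no cop is on this child or on any of its descendants. Such a child is not adjacent to a cop. So $\R$ arrives at a vertex $x$ of depth $14$, and the cops then make their fourteenth move. A cop that is now on a child $y_j$ of $x$ has just come from $c_{i+j}$. As at most four cops have visited the window, there is a $j$ for which neither $y_j$ nor $c_{i+j}$ is occupied. The copy of $A$ at $y_j$ is still free of cops. Now $\R$ moves to $y_j\in N[C]$, where it is adjacent to no cop. In its next move it enters that copy of $A$, and it is never captured.
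\end{proof}

\section{Final Remarks and Future Directions}
We proved that $\cn(\GS)=\Omega(g^{2/3})$, but we have not determined the order of growth of $\cn(\GS)$. Our matching upper bound needs both a partition into cliques and a small diameter. It shows that a construction with a larger exponent must give up one of these two features.

\begin{question}
Is $\cn(\GS)=g^{2/3+o(1)}$? Is this true at least for string graphs of bounded diameter?
\end{question}

Mohar's conjecture for embedded graphs is not affected by our examples, because their zones are large cliques. If the conjecture holds, then Theorem~\ref{T:lower} shows that allowing the curves to cross multiplies the largest cop number by at least $g^{1/6-o(1)}$. It would be interesting to know whether the square-root law can be restored by requiring that any two strings meet at most once.

\begin{thebibliography}{99}
\bibitem{aigner} M.~Aigner and M.~Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.} 8 (1984), 1--12.
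\bibitem{bkl} B.~Bollob\'as, G.~Kun and I.~Leader. Cops and robbers in a random graph. \emph{J. Combin. Theory Ser. B} 103 (2013), 226--236.
\bibitem{book} A.~Bonato and R.~Nowakowski. \emph{The Game of Cops and Robbers on Graphs}. AMS, 2011.
\bibitem{bowler} N.~Bowler, J.~Erde, F.~Lehner and M.~Pitz. Bounding the cop number of a graph by its genus. \emph{SIAM J. Discrete Math.} 35 (2021), 2459--2489.
\bibitem{cz} A.~Clow and I.~Zaguia. Cops and robbers, clique covers, and induced cycles. arXiv:2507.14321, 2025.
\bibitem{ct} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}. Wiley, 1991.
\bibitem{dg} S.~Das and H.~Gahlawat. On the cop number of string graphs. arXiv:2408.11002, 2024.
\bibitem{eppstein} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA 2003}, 599--608.
\bibitem{erde} J.~Erde. A proof of the weak Meyniel conjecture. arXiv:2611.36721, 2026.
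\bibitem{frankl} P.~Frankl. Cops and robbers in graphs with large girth and Cayley graphs. \emph{Discrete Appl. Math.} 17 (1987), 301--305.
\bibitem{gavenciak} T.~Gaven\v{c}iak, P.~Gordinowicz, V.~Jel\'inek, P.~Klav\'ik and J.~Kratochv\'il. Cops and robbers on intersection graphs. \emph{European J. Combin.} 72 (2018), 45--69.
\bibitem{lee} J.~R.~Lee. Separators in region intersection graphs. In \emph{ITCS 2017}.
\bibitem{mehrabian} A.~Mehrabian. Lower bounds for the cop number when the robber is fast. \emph{Combin. Probab. Comput.} 20 (2011), 617--621.
\bibitem{mohar} B.~Mohar. Notes on Cops and Robber game on graphs. arXiv:1710.11281, 2017.
\bibitem{mt} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{nw} R.~Nowakowski and P.~Winkler. Vertex-to-vertex pursuit in a graph. \emph{Discrete Math.} 43 (1983), 235--239.
\bibitem{pry} J.~Pach, B.~Reed and Y.~Yuditsky. Almost all string graphs are intersection graphs of plane convex sets. \emph{Discrete Comput. Geom.} 63 (2020), 888--917.
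\bibitem{pt} J.~Pach and G.~T\'oth. How many ways can one draw a graph? \emph{Combinatorica} 26 (2006), 559--576.
\bibitem{qui} A.~Quilliot. Th\`ese d'\'Etat, Universit\'e de Paris VI, 1983.
\bibitem{quitor} A.~Quilliot. A short note about pursuit games played on a graph with a given genus. \emph{J. Combin. Theory Ser. B} 38 (1985), 89--92.
\bibitem{rs} N.~Robertson and P.~D.~Seymour. Graph minors. III. Planar tree-width. \emph{J. Combin. Theory Ser. B} 36 (1984), 49--64.
\bibitem{schroeder} B.~Schroeder. The copnumber of a graph is bounded by $\lfloor\frac32\,\mathrm{genus}(G)\rfloor+3$. In \emph{Categorical Perspectives}, Birkh\"auser, 2001, 243--263.
\end{thebibliography}

\end{document}
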